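\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ora}{\overrightarrow}
\newcommand{\E}{\mathcal E}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\chr}{char}

\begin{document}
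\setcounter{tocdepth}{1}

\title[Limits of theta characteristics]{Limits of theta characteristics and a blowup of the moduli space of spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semistable limits of theta characteristics on all reduced curves with planar singularities, in every characteristic. They are the sheaves whose Jordan--H\"older factors are self-dual. The description holds scheme-theoretically, and the space of limits is Cohen--Macaulay. We show that the space of quasistable limits is the blowup of an explicit ideal sheaf. For stable curves this gives the blowup of the moduli space of spin curves predicted by Abreu, Pacini, and Taboada.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

This paper is about the sheaves on a singular curve that arise as limits of theta characteristics. The moduli space $\mc S_{g,n}$ of theta characteristics on smooth pointed curves has a compactification $\ol{\mc S}_{g,n}$, finite over $\ol{\mc M}_{g,n}$, due to Cornalba \cite{Co}. Other constructions and generalizations appear in \cite{Ja}, \cite{CCC}, and \cite{HO}. Fontanari \cite{Fo} gave an injective morphism from Cornalba's space to the universal Picard variety of Caporaso \cite{Ca}.

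Abreu, Pacini, and Taboada \cite{APT} studied another compactification, the closure $\ol{\mc Q}_{g,n}$ of $\mc S_{g,n}$ in the universal version of Esteves's compactified Jacobian \cite{Es}. They characterized its geometric points. They also stratified it by the cones of a refinement $Q^\trop_{g,n}$ of the space $S^\trop_{g,n}$ of spin tropical curves of \cite{CMP}. In their introduction they propose the problem of constructing an explicit blowup $\ol{\mc Q}_{g,n}\to\ol{\mc S}_{g,n}$ which is locally the toric morphism of this refinement. A related blowup, for curves with two components, occurs in \cite{Pa}.

Esteves's Jacobian is defined for all reduced curves, so one can ask for the limits of theta characteristics well beyond the nodal case. Square roots of the dualizing sheaf, and more generally self-dual sheaves, on singular curves were studied by Harris \cite{Ha}, Sorger \cite{So}, and Piontkowski \cite{Pi}. On a reducible curve, however, a limit need not be self-dual. The argument in \cite{APT} handles such limits by means of twisters, and it depends on the singularities being nodes.

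We extend the characterization of \cite{APT} to arbitrary planar singularities and arbitrary characteristic, and we prove it as an equality of schemes. We then use it to solve the blowup problem.

\subsection{Outline of the results}

Let $k$ be an algebraically closed field. Let $\mc X\to B$ be a versal family of connected reduced curves over $k$ with planar singularities. Let $\mf J$ be the stack of semistable torsion-free rank-1 sheaves of Euler characteristic zero on the fibers, and let $q\colon\mf J\to\ol P$ be its good moduli space. The duality $I\mapsto I^*=\mc Hom(I,\omega)$ induces an involution of $\ol P$, whose fixed subscheme we call $\ol S$. Finally, let $\mf Q\subset\mf J$ be the schematic closure of the locus of theta characteristics on smooth fibers. Our first result is Theorem \ref{thm:main}.

\begin{thma}
In every characteristic we have an equality of closed substacks
\[
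\mf Q=\mf J\times_{\ol P}\ol S .
\]
In particular, a semistable sheaf on a reduced curve with planar singularities is a limit of theta characteristics if and only if each of its Jordan--H\"older factors is self-dual. The stack $\mf Q$ is Cohen--Macaulay. If $\chr k\neq2$, it is normal and its singularities are toric.
\end{thma}

For quasistable sheaves on stable curves, the statement about points is \cite[Theorem B]{APT}. Theorem A implies that the same fiber product, formed over $\mb Z$, is flat (Corollary \ref{cor:flat}). Planarity cannot be weakened to the local complete intersection property (Example \ref{exa:space}). Normality fails in characteristic $2$, where the scheme of theta characteristics is already non-reduced in genus one.

Now fix a section $p_0$ through the smooth locus. Let $\ol Q$ be the closure of the locus of theta characteristics in the Jacobian of $p_0$-quasistable sheaves. A point $\xi\in\ol S$ corresponds to a direct sum of stable sheaves supported on subcurves $Z_v$. We attach to it the graph $G_\xi$ in which distinct vertices $v,w$ are joined by $Z_v\cdot Z_w$ edges. The next result is Theorem \ref{thm:blowup}.

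\begin{thmb}
In every characteristic, the natural map $\rho\colon\ol Q\to\ol S$ is the blowup of an ideal sheaf $\mf a$ defined by determinants of cohomology. At $\xi$, the ideal $\mf a$ has explicit generators indexed by systems of paths in $G_\xi$. The fiber $\rho^{-1}(\xi)$ is a union of smooth projective toric varieties of dimension $b_1(G_\xi)$.
\end{thmb}

For stable curves, the order of $\mf a$ along a tropical curve is a weighted sum of distances from the marked point. This lets us recognize the refinement $Q^\trop_{g,n}\to S^\trop_{g,n}$ as the normal fan of $\mf a$. The precise statement is Theorem \ref{thm:stable}.

\begin{thmc}
Let $\chr k\ne2$, $g\ge2$, and $n\ge1$. Then $\ol{\mc Q}_{g,n}$ is the blowup of $\ol{\mc S}_{g,n}$ along $\mf a$. Locally, this blowup is the toric morphism given by $Q^\trop_{g,n}\to S^\trop_{g,n}$. The stack $\ol{\mc Q}_{g,n}$ is toroidal, and it is not $\mb Q$-Gorenstein.
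\end{thmc}

The proof of Theorem A has two parts. We first present $\mf J$ locally as a torus quotient of a smooth variety, as was done for nodal curves in \cite{CKV}. In these charts the condition $q(I)=q(I^*)$ becomes the system of binomial equations known as Kolmogorov's criterion for reversible Markov chains \cite{PR}. We then show that no component of its zero locus lies over the singular curves. In characteristic $2$ the involution cannot be linearized, and a curve may have infinitely many square roots of its dualizing sheaf. Both parts require further arguments in that case.

\section{Preliminaries}

\subsection{Graphs}

Let $G$ be a connected graph, possibly with loops and multiple edges. We write $V$, $E$, and $\ora E$ for its sets of vertices, edges, and oriented edges. An oriented edge $e$ has a source $s(e)$, a target $t(e)$, and an opposite $\bar e$. We put $\partial e=t(e)-s(e)\in\mb Z^V$.

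Grade $k[u]=k[u_e:e\in\ora E]$ by $\mb Z^V$, giving $u_e$ the \emph{weight} $\partial e$. A subscript $\nu$ denotes the part of weight $\nu$. For an oriented path or cycle $\gamma$, put $u^\gamma=\prod_{e\in\gamma}u_e$. Define
\[
K_G=(u^\gamma-u^{\bar\gamma}:\gamma\text{ an oriented cycle}),\qquad R_G=k[u]/K_G.
\]
The ideal $K_G$ is the Kolmogorov ideal of \cite{PR}, where its relation with toric geometry is studied. We include a proof of the facts we need.

\begin{Lem}\label{lem:graph}
The following properties hold.
\begin{enumerate}
\item The map $u_e\mapsto\tau_e\lambda^{\partial e}$, where $\tau_e=\tau_{\bar e}$, identifies $R_G$ with a normal monomial subring of $k[\tau_e:e\in E][\lambda_v^{\pm1}:v\in V]$. In particular $R_G$ is Cohen--Macaulay.
\item The algebra $k[u]_0$ is generated by the $u_eu_{\bar e}$ and the $u^\gamma$, for $\gamma$ an oriented cycle.
\item Let $v_0\in V$ and $\eta=\sum d_v(v-v_0)$, with integers $d_v\ge0$. The $k[u]_0$-module $k[u]_\eta$ is generated by the products $\prod_v\prod_{i=1}^{d_v}u^{\gamma_{v,i}}$, where $\gamma_{v,i}$ is a path from $v_0$ to $v$.
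\end{enumerate}
\end{Lem}

\begin{proof}
Items (2) and (3) express the decomposition of a nonnegative integral flow into paths and closed walks.

The kernel of the map in (1) contains $K_G$. It is spanned by differences $u^m-u^{m'}$ of monomials with the same image. For such a difference, $c=m-m'$ satisfies $c_{\bar e}=-c_e$ and $\sum_{c_e>0}c_e\partial e=0$. If $c\ne0$, the edges with $c_e>0$ therefore contain an oriented cycle $\gamma$. Then $u^\gamma$ divides $u^m$, and replacing this factor by $u^{\bar\gamma}$ lowers $\sum|c_e|$. By induction the kernel is $K_G$.

Fix an orientation $\Omega$ of $G$. A monomial $\tau^n\lambda^\nu$ is in the image exactly when the system
\[
0\le m_e\le n_e\quad(e\in\Omega),\qquad \sum_{e\in\Omega}m_e\partial e=\frac12\Big(\nu+\sum_{e\in\Omega}n_e\partial e\Big)
\]
has an integral solution. If $(n,\nu)$ is in the group generated by the exponents of the generators, the right hand side is integral. If it is in their cone, there is a real solution. The incidence matrix of a graph is totally unimodular, so these two conditions give an integral solution. Thus $R_G$ is normal, and it is Cohen--Macaulay by Hochster's theorem \cite{Ho}.
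\end{proof}

\subsection{Compactified Jacobians}\label{sec:jac}

Except in Example \ref{exa:space}, a \emph{curve} is connected, reduced, and projective, with planar singularities and arithmetic genus $g$. A \emph{sheaf} on it is torsion-free of rank $1$. We fix a projective family of curves $\pi\colon\mc X\to B$, with $B$ irreducible and of finite type over $k$. We assume that it is \emph{versal}, meaning that the map from $B$ to the stack of curves is smooth. That stack is smooth of dimension $3g-3$, and the smooth curves are dense in it.

For a subcurve $Y\subset X$, let $I_Y$ be the restriction of $I$ to $Y$ modulo torsion. A sheaf $I$ is \emph{semistable} if $\chi(I)=0$ and $\chi(I_Y)\ge0$ for every proper subcurve $Y$. It is \emph{stable} if all these inequalities are strict, and \emph{$p_0$-quasistable} if they are strict when $p_0\in Y$. These are the notions used in \cite{APT} for the canonical polarization of degree $g-1$. The Jordan--H\"older factors of a semistable sheaf are stable sheaves on subcurves which partition the components of $X$. A sheaf is \emph{polystable} if it is the direct sum of its factors.

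Semistable sheaves form an algebraic stack $\mf J$ of finite type. It has a good moduli space $q\colon\mf J\to\ol P$ in the sense of \cite{Al}, which is proper over $B$, and projective \'etale locally on $B$. Its geometric points correspond to polystable sheaves, and every semistable sheaf specializes to the sum of its factors. These facts go back to Simpson \cite{Si}. In this form, and over any Noetherian base, they are proved in \cite{FPV}. The map $q$ is closed and its formation commutes with base change.

The duality $I\mapsto I^*$ is an exact involution which commutes with base change and reverses the sign of $\chi$. For a sheaf on a subcurve, it can be computed on the subcurve. It therefore induces an involution $\iota$ of $\ol P$. We let $\ol S$ be the fixed subscheme of $\iota$ and set
\[
\mf F=\mf J\times_{\ol P}\ol S .
\]
Distinct Jordan--H\"older factors have distinct supports. Hence a sheaf lies in $\mf F$ exactly when all its factors are self-dual.

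The part $S\subset\ol S$ over the smooth curves is the scheme of theta characteristics, which is finite and flat over that open subset of $B$. Its preimage in $\mf J$ is a $\mb G_m$-gerbe over $S$, of pure dimension $\dim B-1$. By definition, $\mf Q\subset\mf F$ is the schematic closure of this preimage.

\section{Deformations of self-dual sheaves}

In this section we deform a self-dual sheaf together with its curve. We use the spectral correspondence \cite{BNR}. When $\chr k\ne2$, this is a form of the familiar description of theta characteristics by symmetric matrices; compare \cite{So}. The statements are clear for smooth curves, so we assume that $X$ is singular.

\subsection{Spectral data}

A general pencil in a very ample linear system gives a finite, generically \'etale map $x\colon X\to\mb P^1$. At each singular point, $x$ is regular and its differential is nonzero on the tangent space. The fibers of $x$ are then curvilinear, so their rings are generated by one element. Hence there is a ring $O=k[x,1/h]$ such that $X_0=x^{-1}(\Spec O)$ contains the singular points and
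\[
X_0=\Spec O[y]/(f),\qquad f\text{ monic}.
\]
Let $X_1$ be the complement of the fibers through the singular points. It is smooth and affine. After shrinking $X_0$, we assume that $x$ is \'etale on $X_0\cap X_1$.

A sheaf $I$ gives a free $O$-module $M=H^0(X_0,I)$, on which $y$ acts by an endomorphism $\theta$ with characteristic polynomial $f$. Conversely, for a $k$-algebra $R$, an endomorphism $\theta_R$ of $M\otimes R$ defines a \emph{spectral curve} $\det(y-\theta_R)=0$ and a sheaf on it, both flat over $R$.

For a line bundle $N$, we call a pairing $\alpha\colon I\otimes I\to\omega\otimes N$ \emph{perfect} if it induces an isomorphism $I\cong I^*\otimes N$. Such a pairing is symmetric, also in families, since $I$ is invertible on the smooth locus. Suppose that $N$ is trivial. By duality for finite flat maps, the trace identifies perfect pairings on a spectral curve with perfect symmetric forms $\beta$ on $M\otimes R$ for which $\theta_R$ is self-adjoint.

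The first assertion of the next lemma is known; see \cite{FGS} and \cite{FPV}.

\begin{Lem}\label{lem:unobs}
The deformations of $(X,I)$ are unobstructed. If $\alpha\colon I\otimes I\to\omega$ is perfect, then so are the deformations of $(X,I,\mc O_X,\alpha)$ as a curve with a sheaf, a line bundle $N$, and a perfect pairing with values in $\omega\otimes N$.
\end{Lem}

\begin{proof}
Let $R'\to R$ be a surjection of local Artin $k$-algebras, and consider a deformation over $R$. Lift $x$ and $y$ to the deformation of the affine scheme $X_0$. This deformation becomes $\Spec(O\otimes R)[y]/(f_R)$ with $f_R$ monic. The sheaf becomes a free $O\otimes R$-module with an endomorphism $\theta_R$. Its characteristic polynomial is $f_R$, as one sees over $X_0\cap X_1$. In the second case $N$ is trivial over $X_0$, and the pairing is an invertible matrix $\beta_R$ such that $\beta_R$ and $\beta_R\theta_R$ are symmetric. Lifting $\theta_R$, respectively these two symmetric matrices, extends the deformation of $X_0$ to $R'$.

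On the smooth affine curves $X_1$ and $X_0\cap X_1$, the sheaf is a line bundle and it determines $(N,\alpha)$. There, extensions to $R'$ exist and any two are isomorphic. So the extensions over $X_0$ and $X_1$ can be glued.
\end{proof}

\begin{Lem}\label{lem:bertini}
Let $M$ be a finite free $O$-module with a symmetric form $\beta$ which, over $k(x)$, is nondegenerate and not alternating. Let $H$ be the module of self-adjoint endomorphisms. Let $H_0\subset H$ be a finite-dimensional $k$-subspace containing $\psi_i$ and $x\psi_i$, for some generators $\psi_i$ of $H$. Then, for every $\theta\in H$ and general $\psi\in H_0$, the spectral curve of $\theta+\psi$ is smooth.
\end{Lem}

\begin{proof}
Smoothness over a closed point $x_0$ is an open condition on the class of $\theta+\psi$ in $H/(x-x_0)^2H$, and $H_0$ surjects onto this space. It suffices to show that the condition fails in codimension at least $1$ for every $x_0$, and at least $2$ for all but finitely many $x_0$.

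Suppose that $\beta(x_0)$ is nondegenerate, and put $F=\beta\cdot(y-\theta-\psi)$. At a fixed point $(x_0,y_0)$, the values of $F$ and $\partial_xF$ are arbitrary symmetric matrices. The curve $\det F=0$ is singular there in two cases. The first is that $F$ has corank at least $2$, which has codimension $3$. The second is that the kernel of $F$ is spanned by a vector $w\neq0$ with
\[
w^{\mathrm t}(\partial_xF)w=0\qquad\text{and}\qquad w^{\mathrm t}\beta(x_0)w=0.
\]
This has codimension at least $2$, and at least $3$ if $\beta(x_0)$ is not alternating. Letting $y_0$ vary gives the required bounds.

Suppose now that $\beta(x_0)$ is degenerate. Over the local ring at $x_0$, the module $M$ is an orthogonal sum of submodules on which $\beta$ is a power of $x-x_0$ times a perfect form. By the first case, each summand has a self-adjoint endomorphism whose spectral curve is smooth over $x_0$. After adding scalars, these curves are disjoint over $x_0$. The direct sum shows that the open condition is nonempty.
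\end{proof}

\subsection{Smoothings}

The proof of item (2) below is guided by a classical fact in characteristic $2$. On a smooth curve, one theta characteristic comes from the exact differentials \cite{Mu}, and the others come from logarithmic differentials.

\begin{Prop}\label{prop:smoothing}
Let $\alpha\colon I\otimes I\to\omega_X$ be a perfect pairing.
\begin{enumerate}
\item The tuple $(X,I,\mc O_X,\alpha)$ has a deformation over $k[[t]]$ whose generic curve is smooth. If $\chr k\ne2$, the line bundle $N$ can be kept trivial.
\item Let $\chr k=2$, and let $I=\bigoplus I_v$, with $I_v$ supported on $Z_v$. There is a deformation over $k[[t]]$, with $N$ trivial, such that the subcurves $Z_v$ and the decomposition of $I$ deform flatly, and every singular point of the geometric generic fiber consists of two smooth branches.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $(M,\beta,\theta)$ be the spectral data. Generically $\theta$ has distinct eigenvalues, and its eigenlines are orthogonal. So $\beta$ is generically nondegenerate and not alternating on every nonzero $\theta$-stable submodule.

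In both cases we deform $X_0$ by means of $(M,\beta,\theta+t\psi)$, for a self-adjoint $\psi$. Modulo each $t^n$, we glue this to the constant deformation of $X_1$. The resulting formal deformation is algebraizable by Grothendieck's existence theorem, since an ample line bundle on a curve always lifts. A singular point of the generic fiber specializes to a point of $X_0$. There the family has the same completed local ring as the spectral family. So the singularities of the generic fiber are among those of the spectral curve of $\theta+t\psi$ over $\ol{k((t))}$.

We prove (1). Choose $\psi$ general as in Lemma \ref{lem:bertini}. Then $t\psi$ lies in the same dense open set, so the generic spectral curve is smooth. Over $X_0\cap X_1$, the spectral curve modulo $t^n$ is \'etale over the $x$-line, hence canonically constant. As it is affine, we can identify its line bundle with the constant one, compatibly in $n$. The two pairings then differ by a unit congruent to $1$ modulo $t$, which we use as the transition function of $N$. If $\chr k\neq2$, this unit has a unique square root congruent to $1$. Rescaling the identification by it makes the pairings agree.

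We prove (2) in three steps.

\smallskip
\emph{Step 1: two sections.} Every element of $O$ is uniquely of the form $a^2+xb^2$. The map $m\mapsto\beta(m,m)$ is additive and $\beta$ is perfect. Hence there are $c_0,c_1\in M$ with
\[
\beta(m,m)=\beta(m,c_0)^2+x\,\beta(m,c_1)^2\qquad(m\in M).
\]
This identity persists under every extension of scalars. Wherever the spectral curve of $\theta+t\psi$ is \'etale over the $x$-line, its pairing satisfies
\begin{equation}\label{eq:c}
\alpha(c_0,c_0)+x\,\alpha(c_1,c_1)=dx.
\end{equation}
Indeed, \'etale locally there is an orthogonal eigenbasis $m_i$, with $b_i=\beta(m_i,m_i)$ a unit. Write $c_j=\sum c_{ji}m_i$. The identity for $m_i$ gives $b_i(c_{0i}^2+xc_{1i}^2)=1$, which is \eqref{eq:c} on the $i$-th sheet.

Divide each $Z_v$ into at most two \emph{pieces}. The \emph{exact} piece is the union of the components on which $c_1$ vanishes identically, and the other piece is the union of the remaining components. Shrink $X_0$ so that $c_1$ has no zeros in $X_0\cap X_1$ on the non-exact pieces.

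\smallskip
\emph{Step 2: the choice of $\psi$.} For a piece $Y$, let $M_Y\subset M$ be the submodule of sections supported on $Y$. Put $M_v=H^0(X_0,I_v)$. The modules $M_Y$ are saturated and mutually orthogonal. Let $H$ be the module of self-adjoint endomorphisms that preserve every $M_Y$. They preserve every $M_v$ as well.

Each self-adjoint endomorphism $\psi_Y$ of $M_Y\subset M_v$ extends to an element of $H$. Indeed, $M_Y$ is a direct summand of the $O$-module $M_v$. So the form $\beta(\psi_Y\,\cdot,\cdot)$ on $M_Y\times M_v$ extends to a symmetric form on $M_v$. As $\beta$ is perfect on $M_v$, this form comes from a self-adjoint extension of $\psi_Y$. The extension preserves the orthogonal of $M_Y$ in $M_v$, which is the module of the other piece. We extend it by zero to the other summands.

Choose a finite-dimensional $H_0\subset H$ containing generators of $H$, their products with $x$, and the projectors onto the $M_v$. Apply Lemma \ref{lem:bertini} to each $M_Y$. For general $\psi\in H_0$, the spectral curve of $\theta+\psi$ is reduced and is a union of smooth curves, one for each piece. Adding multiples of the projectors translates the parts belonging to different $v$ independently in the $y$-direction. Any three pieces involve at least two values of $v$, so after a general translation no three of the curves meet. These conditions on $\psi$ are constructible, hence they hold on a dense open subset of $H_0$. We take $\psi$ in this subset.

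\smallskip
\emph{Step 3: the gluing.} Over $X_0\cap X_1$, the decomposition of $M$ into the $M_Y$ is direct and independent of $t$. Let $W$ be the part of a piece in $X_0\cap X_1$, and let $W_n$ be its spectral deformation modulo $t^n$.

If the piece is exact, then $c_1=0$ on $W_n$. By \eqref{eq:c}, the section $c_0$ is a generator and $\alpha(c_0,c_0)=dx$. We identify $W_n$ with the constant deformation by the unique isomorphism that lifts the identity and preserves $x$. We identify the line bundles by preserving $c_0$. This respects the pairings.

If the piece is not exact, then $c_1$ is a generator. Put $r=x+(c_0/c_1)^2$. Then $dr=dx$, so $r$ is an \'etale coordinate on $W_n$, and \eqref{eq:c} reads $\alpha(c_1,c_1)=dr/r$. We now use the unique identification preserving $r$ and $c_1$. It again respects the pairings.

These identifications are compatible in $n$ and respect the pieces. They give the required deformation.
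\end{proof}

\section{Local equations of the fixed locus}\label{sec:local}

In this section we describe $\mf F$ near a polystable sheaf. We allow a line bundle $\mc N$ on $\mc X$ of degree zero on all components of all fibers, and let $\iota$, $\ol S$, and $\mf F$ refer to the involution $I\mapsto I^*\otimes\mc N$. A nontrivial $\mc N$ is needed only for Lemma \ref{lem:lower}.

\subsection{Torus charts}

Fix a closed point $\xi\in\ol S$, with polystable sheaf $I=\bigoplus_{v\in V}I_v$ on $X$. Let $Z_v$ be the support of the stable summand $I_v$. Let $G=G_\xi$ be the loopless graph on $V$ in which $v\ne w$ are joined by $Z_v\cdot Z_w$ edges, where $Z_v\cdot Z_w$ is the length of $Z_v\cap Z_w$. Put $T=\mb G_m^V=\Aut(I)$.

\'Etale locally on $B$, choose sections $\sigma_v$ through the smooth locus, with $\sigma_v$ meeting $Z_v$, and generators $\varpi_v$ of $\sigma_v^*(\omega\otimes\mc N)$. A \emph{framing} of a sheaf $I'$ is a choice of generators $\epsilon_v$ of $\sigma_v^*I'$. Framed sheaves form a $T$-torsor over $\mf J$.

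The endomorphism algebra of a sheaf is a product of copies of the ground field. So the automorphism group of a framed sheaf is a torus. The locus where this torus is nontrivial is closed in $\mf J$ and does not contain $I$, hence it misses $q^{-1}(\xi)$. Over a small $\iota$-stable affine neighborhood of $\xi$, framed sheaves therefore form an algebraic space $U$. It is cohomologically affine, hence affine by Serre's criterion (see \cite{Al}). It is smooth by Lemma \ref{lem:unobs}.

Write $U=\Spec A$. We say that $f\in A$ has weight $\nu\in\mb Z^V$ if $f(\lambda\zeta)=\lambda^\nu f(\zeta)$ for $\lambda\in T$. Near $\xi$, the map $q$ is $[U/T]\to\Spec A_0$. Passing to the dual framing lifts $\iota$ to an involution of $U$ with $\iota A_\nu=A_{-\nu}$. All framings of $I$ are isomorphic, so $I$ defines a single point $o\in U$, fixed by $T$ and by $\iota$. Let $\wh A_0$ be the completion of $A_0$ at $\xi$, and put $\wh A=A\otimes_{A_0}\wh A_0$.

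\begin{Lem}\label{lem:chart}
The ring $\wh A$ is the direct sum of the weight spaces of $\wh{\mc O}_{U,o}$. There is a regular system of parameters at $o$ consisting of elements $u_e$ of weight $\partial e$, for $e\in\ora E(G)$, with $\iota u_e=u_{\bar e}$, and of elements of weight zero. For any such system,
\[
\wh A=k[u]\otimes_{k[u]_0}\wh A_0 .
\]
\end{Lem}

\begin{proof}
Let $\mf m$ be the ideal of $o$, and choose homogeneous algebra generators of $A$ in $\mf m$. By Gordan's lemma, the monomials of weight $\nu$ in these generators form a finitely generated module over the finitely generated monoid of monomials of weight zero. So the $\mf m$-adic and $\mf m_0$-adic topologies on $A_\nu$ agree. This proves the first assertion. Applying it also to the polynomial ring on the parameters gives the last one.

The torus acts trivially on $B$. Hence the tangent vectors at $o$ of nonzero weight are tangent to the fiber of $U\to B$. The tangent space of this fiber is $\Ext^1_X(I,I)$, and $T$ acts on $\Ext^1_X(I_w,I_v)$ by $\lambda_w/\lambda_v$.

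We claim that the last space has dimension $Z_v\cdot Z_w$ for $v\neq w$. Since $\mc Hom(I_w,I_v)=0$, it is a sum of local Ext groups. Embed $X$ locally in a smooth surface, and let $f_v,f_w$ be equations of $Z_v,Z_w$. Every extension on the surface is killed by $f_vf_w$, so we may compute on the surface. There $I_w$ is resolved by a square matrix with determinant $f_w$. The Ext group is the cokernel of its transpose acting on a sum of copies of $I_v$. Its length is that of $I_v/f_wI_v$, which is the local intersection number. This proves the claim.

For each pair $\{v,w\}$, fix an order and lift a basis of $(\mf m/\mf m^2)_{w-v}$ to homogeneous elements $u_e$. Put $u_{\bar e}=\iota u_e$. The remaining parameters can be taken of weight zero.
\end{proof}

By Lemma \ref{lem:graph}(2), the fiber of $U$ over $\xi$ is set-theoretically the union of the coordinate spaces $\mb A^\Omega$, where $\Omega$ runs over the acyclic orientations of $G$. In particular,
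\begin{equation}\label{eq:fiber}
\dim q^{-1}(\xi)=\#E(G)-\#V .
\end{equation}

\subsection{The equations}

\begin{Prop}\label{prop:equations}
Assume that the fixed scheme $U^\iota$ is smooth at $o$. Then the parameters $y_j,z_i$ of weight zero can be chosen so that the ideal of $\mf F$ in $\wh A$ is generated by $K_G$ and the $y_j$. Along $q^{-1}(\xi)$, the stack $\mf F$ is normal and Cohen--Macaulay, with the singularities of the toric variety $\Spec R_G[z]$.
\end{Prop}

\begin{proof}
Start with any parameters $z_i'$ of weight zero. The ideal of $U^\iota$ in $\wh{\mc O}_{U,o}$ is generated by the $u_e-u_{\bar e}$ and the $z'_i-\iota z'_i$. Among the latter, choose a maximal family $y_j$ with independent linear parts. By smoothness, the $u_e-u_{\bar e}$ and the $y_j$ generate this ideal. Complete $u_e,y_j$ to a system of parameters by elements $z_i$ of weight zero.

The ideal $\mf b\subset\wh A_0$ of $\ol S$ is generated by the elements $f-\iota f$, for $f\in\wh A_0$. It contains the $u^\gamma-u^{\bar\gamma}$ and the $y_j$. The quotient of $\wh A_0$ by these elements is the completion of $(R_G)_0[z]$. On the other hand, $\mf b$ maps to zero in $\wh{\mc O}_{U^\iota,o}=k[[\tau,z]]$. By Lemma \ref{lem:graph}(1), the map $(R_G)_0[z]\to k[\tau,z]$ is injective. It preserves total degree, so it remains injective on completions. Hence the listed elements generate $\mf b$.

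By Lemma \ref{lem:chart}, the completed local rings of $U\times_{\ol P}\ol S$ at closed points over $\xi$ are completed local rings of $\Spec R_G[z]$. We conclude by Lemma \ref{lem:graph}(1).
\end{proof}

\section{Limits of theta characteristics}

In this section we prove Theorem A. The first two lemmas supply the dimension estimates needed in characteristic $2$.

\subsection{Dimension estimates}

\begin{Lem}\label{lem:lower}
Locally, $\mf F$ is defined by $g$ equations in a Cohen--Macaulay stack of pure dimension $\dim B+g-1$.
\end{Lem}

\begin{proof}
Let $B'\to B$ be the space of line bundles of multidegree zero. It is smooth of relative dimension $g$. \'Etale locally on $B$ there is a Poincar\'e bundle $\mc N$. Let $\mf F'$ be the stack of Section \ref{sec:local} associated to $B'$ and $\mc N$. Then $\mf F$ is the part of $\mf F'$ over the zero section, so it is defined by $g$ equations.

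Fix a polystable point of $\mf F$. Construct the chart $U$ for $\mf F'$ after passing to the $T$-torsor over $B'$ of all choices of $(\varpi_v)$. A framed sheaf is fixed by $\iota$ exactly when it has a perfect pairing $\alpha$, necessarily unique, with $\alpha(\epsilon_v,\epsilon_v)=\varpi_v$. Thus $U^\iota$ parametrizes a point of $B'$, a sheaf with a perfect pairing into $\omega\otimes\mc N$, and an arbitrary framing. By Lemma \ref{lem:unobs} and versality, $U^\iota$ is smooth at $o$. By Proposition \ref{prop:equations}, $\mf F'$ is normal and Cohen--Macaulay along $\mf F$.

An irreducible component of $\mf F'$ that meets $\mf F$ contains a polystable point of $\mf F$. By normality it is the only component through this point. By Proposition \ref{prop:smoothing}(1) it meets the locus of smooth curves. There $\mf F'$ is a $\mb G_m$-gerbe over the finite flat scheme of square roots of $\omega\otimes\mc N$. So the component has dimension $\dim B'-1$.
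\end{proof}

Given positive integers $\mathbf m=(m_1,\dots,m_r)$, let $B_{\mathbf m}\subset B$ be the locus of curves with exactly $r$ singular points, the $i$-th consisting of two smooth branches with intersection number $m_i$.

\begin{Lem}\label{lem:double}
The set $B_{\mathbf m}$ is constructible, of codimension at least $\sum m_i$. Fix a curve $X$ in $B_{\mathbf m}$ and a decomposition of $X$ into subcurves $Z_v$. The points of $\ol S$ over $X$ with this decomposition form a set of dimension at most $\sum'(m_i-1)$, where $\sum'$ runs over the singular points with both branches in the same $Z_v$.
\end{Lem}

\begin{proof}
Such a curve is obtained from its normalization by choosing $r$ pairs of points and gluing subschemes of length $m_i$ at the $i$-th pair. These data form a stack of finite type, of dimension
\[
3\Big(g-1-\sum m_i\Big)+2r+\sum(m_i-1)=3g-3-\sum(2m_i-1).
\]
Its map to the stack of curves is injective on automorphism groups. This gives the first assertion.

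Let $\mc O$ be the local ring at the $i$-th point and $\widetilde{\mc O}$ its normalization. A torsion-free module of rank $1$ is isomorphic to a module between $\mc O$ and $\widetilde{\mc O}$. Since $\widetilde{\mc O}/\mc O\cong k[x]/(x^{m_i})$, there are only $m_i+1$ of these. They are the rings obtained by gluing the branches to order at most $m_i$. So each sheaf on $X$ is the direct image of a line bundle $L$ on one of finitely many partial normalizations $X'$. It is self-dual exactly when $L^2\cong\omega_{X'}$.

The square roots of $\omega_{X'}$, if any, form a torsor under the $2$-torsion of the Jacobian of $X'$. The dimension of this group is at most that of the unipotent part of the Jacobian. For the sheaves in the statement, $X'$ separates the $Z_v$, so the unipotent part has dimension at most $\sum'(m_i-1)$.
\end{proof}

\subsection{The closure}

\begin{Thm}\label{thm:main}
We have $\mf Q=\mf F$, and this stack is Cohen--Macaulay. If $\chr k\ne2$, it is normal with toric singularities.
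\end{Thm}

\begin{proof}
The stacks $\mf Q$ and $\mf F$ agree over the smooth curves. A Cohen--Macaulay stack has no embedded components. For the equality, it is therefore enough to show that $\mf F$ is Cohen--Macaulay and has the same points as $\mf Q$.

\smallskip
\emph{Case 1.} Assume that $\chr k\ne2$. The fixed scheme of an involution on a smooth scheme is then smooth, so Proposition \ref{prop:equations} applies at every $\xi$. Each irreducible component of $\mf F$ contains a polystable point, and by normality it is the only component through that point. By Proposition \ref{prop:smoothing}(1) and versality, it meets the locus of smooth curves.

\smallskip
\emph{Case 2.} Assume that $\chr k=2$. We first show that
\begin{equation}\label{eq:upper}
\dim(\mf F\setminus\mf Q)\le\dim B-2 .
\end{equation}
The number of vertices of $G_\xi$ is the largest dimension of an automorphism group in $q^{-1}(\xi)$. Together with \eqref{eq:fiber}, this shows that the set $\Sigma\subset\ol S$ where $G_\xi$ has $a$ vertices and $c$ edges is constructible. Finitely many such sets cover $\ol S$.

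Apply Proposition \ref{prop:smoothing}(2) to a closed point of $\Sigma$. The summands remain stable in the deformation, and $c=\sum_v\chi(\mc O_{Z_v})-\chi(\mc O_X)$ is constant. So the generic point of the deformation lies in $\Sigma$. Hence the points of $\Sigma$ over smooth curves or over some $B_{\mathbf m}$ are dense in $\Sigma$. Only finitely many $\mathbf m$ occur.

Over $B_{\mathbf m}$ we have $c=\sum m_i-\sum'm_i$. Let $r'$ be the number of terms of $\sum'$. By Lemma \ref{lem:double}, the corresponding part of $\Sigma$ has dimension at most
\[
\dim B-\sum m_i+{\sum}'(m_i-1)=\dim B-c-r'.
\]
If $a\ge2$, no smooth curve occurs, so $\dim\Sigma\le\dim B-c$. By \eqref{eq:fiber} we get $\dim q^{-1}(\Sigma)\le\dim B-a\le\dim B-2$.

If $a=1$, then $c=0$, and $r'\ge1$ for singular curves. The part of $\Sigma$ outside the closure of $S$ thus has dimension at most $\dim B-1$. Here $\Sigma$ is the stable locus, over which $q$ is a homeomorphism with fibers of dimension $-1$. This proves \eqref{eq:upper}.

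By Lemma \ref{lem:lower}, every component of $\mf F$ has dimension at least $\dim B-1$. So the open substack $\mf F\setminus\mf Q$ is empty, and $\mf F$ has pure dimension $\dim B-1$. The $g$ equations of Lemma \ref{lem:lower} then form a regular sequence, and $\mf F$ is Cohen--Macaulay.
\end{proof}

\begin{Cor}\label{cor:flat}
For a versal family over $\mb Z$, the stack $\mf J\times_{\ol P}\ol S$ is flat over $\mb Z$, with Cohen--Macaulay fibers.
\end{Cor}

\begin{proof}
Its formation commutes with base change. Let $C$ be the ring of a smooth affine chart, $p$ a prime, and $\mf t\subset C$ the $p$-power torsion. Since $C/\mf t$ has no $p$-torsion, $\mf t/p\mf t$ injects into $C/pC$. It vanishes over the smooth curves, so it is zero by Theorem \ref{thm:main}. Thus $\mf t=p\mf t$, and so $\mf t=0$.
\end{proof}

\begin{Exa}\label{exa:space}
The criterion of Theorem A fails for complete intersections in $\mb P^3$. Let $X$ be the cone over the transverse intersection of two plane curves of degree $12$. It is a union of $144$ concurrent lines $L_i$, and $g=1441$. Consider extensions
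\[
0\to\bigoplus_{i\le72}\mc O_{L_i}(-1)\to I\to\bigoplus_{j>72}\mc O_{L_j}(-1)\to0 .
\]
They are semistable, with self-dual factors. A line bundle of bidegree $(0,-1)$ on $L_i\cup L_j$ shows that each pair $(i,j)$ contributes to the space of extensions. So this space has dimension at least $72^2$.

The sequence is determined by $I$ up to the action of $\mb G_m^{144}$, and $\dim\Aut(X)\le2\cdot144$. In the stack of curves with a sheaf, these extensions therefore form a locus of dimension at least $72^2-3\cdot144=4752$. The closure of the locus of theta characteristics has dimension $3g-4=4319$. Hence a general extension is not a limit of theta characteristics.
\end{Exa}

\section{The blowup}

In this section the characteristic is arbitrary. Fix a section $p_0$ of $\pi$ through the smooth locus. The $p_0$-quasistable sheaves form an open substack of $\mf J$. It is a $\mb G_m$-gerbe over Esteves's Jacobian $\ol J$, which is proper over $B$ \cite{Es}. Let $\ol Q$ be the schematic closure of $S$ in $\ol J$. Schematic closure commutes with flat base change, so Theorem \ref{thm:main} gives
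\[
\ol Q=\ol J\times_{\ol P}\ol S .
\]
Thus $\ol Q$ parametrizes the families of quasistable sheaves which define the same map to $\ol P$ as their duals. Let $\rho\colon\ol Q\to\ol S$ be the projection.

Choose a relatively ample line bundle $\mc H$ on $\mc X$, of degree $d$. Let $\mc I$ be the universal sheaf over $\mf J$, and put
\[
\Lambda=\det R\pi_*\mc I\otimes\det R\pi_*(\mc I\otimes\mc H)^{-1}\otimes(p_0^*\mc I)^{\otimes d}.
\]
We define
\[
\mf a=\operatorname{im}\big(q_*\Lambda\otimes q_*(\Lambda^{-1})\to\mc O_{\ol P}\to\mc O_{\ol S}\big).
\]
In the chart at $\xi$, let $v_0$ be the vertex with $p_0\in Z_{v_0}$, and put $d_v=\deg\mc H|_{Z_v}>0$. The next lemma identifies quasistability with a stability condition for quiver representations in the sense of King \cite{Ki}.

\begin{Lem}\label{lem:reach}
A closed point $\zeta=(I',\epsilon)$ of $U$ over $\xi$ is quasistable if and only if every vertex can be reached from $v_0$ along oriented edges $e$ with $u_e(\zeta)\ne0$.
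\end{Lem}

\begin{proof}
A subcurve $Y$ with $\chi(I'_Y)=0$ is a union of supports of Jordan--H\"older factors. So let $Y=\bigcup_{v\in W}Z_v$, with $W\subset V$. It suffices to show that $\chi(I'_Y)=0$ exactly when $u_e(\zeta)=0$ for all $e$ leaving $W$. Let $\lambda(t)\in T$ have entries $t$ on $W$ and $1$ elsewhere. The second condition says that $\lambda(t)\zeta$ has a limit in $U$ as $t\to0$.

If $\chi(I'_Y)=0$, the limit is given by the family $\ker(I'[t]\to I'_Y)$ with the framing $\lambda(t)\epsilon$. Conversely, a limit gives an equivariant map $\mb A^1\to U$. The associated family is a graded submodule $\bigoplus F_it^i$ of $I'[t^{\pm1}]$. Its special fiber $\bigoplus F_i/F_{i-1}$ is semistable and lies over $\xi$. So each summand has $\chi=0$ and is supported on a union of the $Z_v$. The framing shows that $Z_v$ occurs in degree $1$ for $v\in W$ and in degree $0$ otherwise. Hence $I'_Y=F_1/F_0$ has $\chi=0$.
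\end{proof}

\begin{Thm}\label{thm:blowup}
The map $\rho$ is the blowup of $\ol S$ along $\mf a$. In $\wh{\mc O}_{\ol S,\xi}$ we have
\begin{equation}\label{eq:ideal}
\mf a=\prod_{v\in V}\mf p_v^{\,d_v},\qquad
\mf p_v=\big(u^\gamma u^{\bar\delta}:\gamma,\delta\text{ paths from $v_0$ to $v$}\big).
\end{equation}
The irreducible components of $\rho^{-1}(\xi)$ are smooth projective toric varieties of dimension $b_1(G_\xi)$. They correspond to the acyclic orientations of $G_\xi$ whose only source is $v_0$.
\end{Thm}

\begin{proof}
Put $\eta=\sum d_v(v-v_0)$. The group $\Aut(I)$ acts by the same character on the fibers of $\Lambda$ and of $\bigotimes_v(\sigma_v^*\mc I)^{-d_v}\otimes(\sigma_{v_0}^*\mc I)^d$. Since $q_*$ is exact, an isomorphism of these fibers extends over a neighborhood of $\xi$. It identifies $q_*(\Lambda^{\pm1})$ with $A_{\pm\eta}$. Equation \eqref{eq:ideal} now follows from Lemmas \ref{lem:graph}(3) and \ref{lem:chart}. In particular $\mf a$ is the unit ideal on $S$.

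Together with Lemma \ref{lem:reach}, the same lemmas show that a point over $\xi$ is quasistable exactly when $q^*q_*\Lambda\to\Lambda$ is surjective there. This holds for every $\xi$, so the two conditions define the same open substack of $\mf F$.

Let $C$ be the quotient of $\wh A$ by the ideal of $\mf F$, so that $C_0=\wh{\mc O}_{\ol S,\xi}$. This ideal contains $K_G$, hence $C=R_G\otimes_{(R_G)_0}C_0$. The algebra $\bigoplus_{n\ge0}C_{n\eta}$ is generated in degree one by Lemma \ref{lem:graph}(3). The space $\ol Q$ is the good moduli space of the quasistable locus of $\mf F$. Therefore
\[
\ol Q\times_{\ol S}\Spec C_0=\Proj\bigoplus_{n\ge0}C_{n\eta}=\Proj\bigoplus_{n\ge0}C_{2n\eta}.
\]

Let $\mf a_G\subset(R_G)_0$ be the ideal given by formula \eqref{eq:ideal}. By Lemma \ref{lem:graph}, multiplication by $\lambda^{-2n\eta}$ identifies $(R_G)_{2n\eta}$ with $\mf a_G^n$. Tensoring with $C_0$ gives a surjection of graded algebras
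\[
\bigoplus_{n\ge0}C_{2n\eta}\longrightarrow\bigoplus_{n\ge0}\mf a^nC_0,
\]
which is bijective away from the zero locus of $\mf a$. Its kernel is therefore supported over the singular curves. By Theorem \ref{thm:main} and the flatness of completion, the kernel is zero.

Thus $\rho$ is the blowup of $\mf a$ over each completed local ring of $\ol S$. In particular $\mf a\mc O_{\ol Q}$ is invertible, which gives a morphism from $\ol Q$ to the blowup. It is an isomorphism, since it is so over each completed local ring.

Finally, $\rho^{-1}(\xi)$ is the quotient by $T/\mb G_m$ of the quasistable part of $\bigcup_\Omega\mb A^\Omega$. By Lemma \ref{lem:reach}, $\mb A^\Omega$ has quasistable points exactly when $v_0$ is the only source of $\Omega$, and the action on them is free. The quotient is a smooth toric variety of dimension $\#E(G)-\#V+1$, closed in the projective fiber.
\end{proof}

\section{Moduli of quasistable spin curves}

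In this section $\chr k\ne2$, $g\ge2$, and $n\ge1$. We apply the previous results to \'etale charts $B\to\ol{\mc M}_{g,n}$. We let $p_0$ be the first marked point, and we let $\mc H$ be the dualizing sheaf twisted by the marked points. The spaces $\ol Q$ glue to $\ol{\mc Q}_{g,n}$.

As in \cite{APT}, we regard Cornalba's space $\ol{\mc S}_{g,n}$ as a finite cover of $\ol{\mc M}_{g,n}$ of degree $2^{2g}$. It is the normalization of $\ol{\mc M}_{g,n}$ in $\mc S_{g,n}$. Since $\mc O_{\ol S}=q_*\mc O_{\mf F}$, Theorem \ref{thm:main} shows that $\ol S$ is normal and that $S$ is dense in it. It is finite over $B$ by Lemma \ref{lem:double}. So the spaces $\ol S$ glue to $\ol{\mc S}_{g,n}$, and $\mf a$ is an ideal sheaf on this stack.

\subsection{Coordinates at the boundary}

Fix $\xi$, with polystable sheaf $I$ on a curve with dual graph $\Gamma$. Let $P\subset E(\Gamma)$ be the set of nodes where $I$ is invertible. Then $I$ is the direct image of a square root of the dualizing sheaf of the normalization at the other nodes. So $P$ is a cyclic subgraph, and $G_\xi$ is obtained from $G^+=\Gamma/P$ by deleting the loops. Let $t_e$ be the smoothing parameter of the node $p_e$.

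\begin{Lem}\label{lem:nodes}
There are elements $u_e\in\wh A$ of weight $\partial e$, for $e\in\ora E(G^+)$, such that $\iota u_e=u_{\bar e}$ and $u_eu_{\bar e}$ is a unit times $t_e$. Together with the $t_e$, for $e\in P$, they are part of a regular system of parameters at $o$.
\end{Lem}

\begin{proof}
We use the deformation theory of a node with a sheaf \cite{Fa}, \cite{CKV}. At a node $x_1x_2=t_e$ with $e\notin P$, the universal sheaf is the cokernel of
\[
\begin{pmatrix}x_1&a'_e\\ a_e&x_2\end{pmatrix},\qquad a_ea'_e=t_e .
\]
The elements $a_e,a'_e$, together with the $t_e$ for $e\in P$, are part of a system of parameters of $\wh{\mc O}_{U,o}$. The linear parts of $a_e,a'_e$ have weights $\partial e,-\partial e$, for a suitable orientation of $e$.

The ideals $(a_e)$ and $(a'_e)$ are the minimal primes of $(t_e)$. They are stable under the connected group $T$, so they have homogeneous generators. Moreover, $(a_e)$ is determined by the sheaf: it is the smallest ideal modulo which the cokernel has a minimal generator killed by $x_1$. The dual sheaf is presented by the transposed matrix, so $\iota$ exchanges the two ideals. Let $u_e$ be a homogeneous generator of $(a_e)$, and put $u_{\bar e}=\iota u_e$.
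\end{proof}

Complete these parameters by invariant elements $z_i$ and anti-invariant elements $y_j$, all of weight zero. By Lemma \ref{lem:graph}(2), the ideal of $\mf F$ is generated by $K_{G^+}$ and the $y_j$. Hence $\wh{\mc O}_{\ol S,\xi}$ is the completion of
\begin{equation}\label{eq:toric}
(R_{G^+})_0[t_e:e\in P][z].
\end{equation}
Up to the factor $k[z]$, this is the ring of the toric variety with cone $\mb R_{\ge0}^{E(\Gamma)}$. The coordinate $\ell_e$ on the cone is the order of $t_e$. The lattice is
\[
N_P=\{\ell\in\mb Z^{E(\Gamma)}:\text{every cycle of $\Gamma/P$ has even length}\}.
\]
The toric boundary is the locus of singular curves.

\subsection{The tropical refinement}

We recall some results of \cite[Sections 4--6]{APT}. For $\E\subset E(\Gamma)$, the graph $\Gamma^\E$ is obtained by inserting an exceptional vertex in each edge of $\E$. A quasistable root-graph $(\Gamma,\E,D)$ carries a unique acyclic flow $\phi$ on $\Gamma^\E$ with
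\[
2D+\Div(\phi)=K_{\Gamma^\E}.
\]
The flow takes values in $\{0,\pm1\}$, and both edges at an exceptional vertex flow into it. Quasistability excludes any proper set of vertices containing the vertex of $p_0$ such that all edges on its boundary flow into it.

The cone $\lambda_{(\Gamma,\E,D)}\subset\mb R_{\ge0}^{E(\Gamma^\E)}$ consists of the edge lengths for which $\phi$ is the slope of a function. A cone of $S^\trop_{g,n}$ with underlying pair $(\Gamma,P)$ is identified with $\mb R_{\ge0}^{E(\Gamma)}$ by the edge lengths. By \cite[Theorem A]{APT}, its interior is the disjoint union of the relative interiors $\lambda^\circ_{(\Gamma,\E,D)}$, taken over the quasistable root-graphs whose flow vanishes exactly on $P$. The sign function does not affect this decomposition.

For such a root-graph, let $\Omega(\E,D)\subset\ora E(G^+)$ be the set of oriented edges outside $\E$ with $\phi=1$. It determines $\E$, $\phi$, and $D$. For $\ell\in\mb R^{E(\Gamma)}_{>0}$, let $f_\ell(v)$ be the distance from $v_0$ to $v$ in $G^+$, and put
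\[
\Omega(\ell)=\{e\in\ora E(G^+):f_\ell(t(e))=f_\ell(s(e))+\ell_e\}.
\]
The use of distance functions for tropical theta characteristics goes back to Zharkov \cite{Zh}.

\begin{Lem}\label{lem:trop}
We have $\lambda^\circ_{(\Gamma,\E,D)}=\{\ell:\Omega(\ell)=\Omega(\E,D)\}$. A point of this cone lies in $\mb Z^{E(\Gamma^\E)}$ if and only if $\ell\in N_P$.
\end{Lem}

\begin{proof}
Take a point of $\lambda^\circ_{(\Gamma,\E,D)}$, and let $f$ be the function on $\Gamma^\E/P$ with slope $\phi$ and $f(v_0)=0$. Since $|\phi|\le1$, we have $f\le f_\ell$ on the vertices of $G^+$. By quasistability, every vertex can be reached from $v_0$ along edges with $\phi=1$. Hence $f=f_\ell$.

If $e\in\E$ has ends $v,w$, its two halves have lengths $\frac12\big(\ell_e\pm(f(v)-f(w))\big)$. These are positive, so $|f(v)-f(w)|<\ell_e$. On the other edges of $G^+$ we have equality. Thus $\Omega(\ell)=\Omega(\E,D)$. The reverse inclusion follows because the cones partition the open orthant.

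If $\ell\in N_P$, then $f$ is integral on $G^+$. The number $\ell_e+f(v)+f(w)$ is the length of a closed walk, so it is even and the halves are integral. Conversely, if all lengths in $\Gamma^\E$ are integral, then $\ell_e\equiv f(v)-f(w)\pmod 2$ on every edge of $G^+$. So $\ell\in N_P$.
\end{proof}

\begin{Thm}\label{thm:stable}
The map $\rho\colon\ol{\mc Q}_{g,n}\to\ol{\mc S}_{g,n}$ is the blowup along $\mf a$. Moreover:
\begin{enumerate}
\item Over the completed local ring at $\xi$, it is the pullback of the toric morphism defined by the decomposition of $\mb R^{E(\Gamma)}_{\ge0}$ induced by $Q^\trop_{g,n}\to S^\trop_{g,n}$.
\item At a point of combinatorial type $(\Gamma,\E,D)$, the stack $\ol{\mc Q}_{g,n}$ is formally the product of a smooth germ and the toric singularity of $\lambda_{(\Gamma,\E,D)}$. The embedding $\mc S_{g,n}\subset\ol{\mc Q}_{g,n}$ is toroidal.
\item Order the vertices of $\Gamma^\E/P$ by the flow $\phi$. The point in (2) is smooth if and only if the Hasse diagram of this poset is a tree.
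\item The stack $\ol{\mc Q}_{g,n}$ is not $\mb Q$-Gorenstein.
\end{enumerate}
\end{Thm}

\begin{proof}
The first assertion is Theorem \ref{thm:blowup}. By \eqref{eq:ideal}, $\mf a$ comes from a monomial ideal of the ring \eqref{eq:toric}. Its Rees algebra is a polynomial ring over $\bigoplus_{j\ge0}(R_{G^+})_{2j\eta}$, which is normal by Lemma \ref{lem:graph}. So its blowup is the toric variety of the normal fan of its Newton polyhedron.

For $\ell$ in the open orthant, the least order of a generator in \eqref{eq:ideal} is $\sum d_vf_\ell(v)$. A generator attains it exactly when all its paths lie in $\Omega(\ell)$, and these paths cover $\Omega(\ell)$. Hence two such vectors lie in the same relatively open cone of the fan exactly when they have the same set $\Omega(\ell)$. A subdivision is determined by its restriction to the open orthant, so (1) follows from Lemma \ref{lem:trop}.

We prove (2). Let $\zeta=(I',\epsilon)$ be a quasistable point over $\xi$, and put $\Omega=\{e:u_e(\zeta)\ne0\}$. This set is acyclic. A generator of $C_{2\eta}$ is nonzero at $\zeta$ exactly when its paths lie in $\Omega$. So $\zeta$ lies in the orbit of the cone $\{\ell:\Omega(\ell)=\Omega\}$.

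It remains to find the combinatorial type of $I'$. A one-parameter subgroup of $T$ contracts $\zeta$ to $o$. The matrices in Lemma \ref{lem:nodes} then show that $I'$ fails to be invertible exactly at the edges of $G^+$ not underlying $\Omega$. Order $V$ compatibly with $\Omega$. The proof of Lemma \ref{lem:reach}, applied to the final segments of this order, gives a Jordan--H\"older filtration of $I'$. It yields
\[
I'_{Z_v}\cong I_v\Big(\sum_{e\in\Omega,\ s(e)=v}p_e\Big).
\]
Taking degrees, we find that the type $(\Gamma,\E,D)$ of $I'$ satisfies $\Omega(\E,D)=\Omega$. Now (2) follows from (1) and Lemma \ref{lem:trop}.

We prove (3). With its lattice, $\lambda_{(\Gamma,\E,D)}$ is the product of $\mb R^P_{\ge0}$ and the cone of order-preserving functions on the poset that vanish at $v_0$. The facets of the second factor correspond to the cover relations. Its dimension is one less than the number of elements. So it is simplicial exactly when the Hasse diagram is a tree. In that case the differences along the cover relations form a basis of the dual lattice, and the cone is smooth.

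We prove (4). Let $\Gamma$ have vertices $v_0,v_1,v_2$, edges $v_0v_1$ and $v_0v_2$, and two edges joining $v_1$ and $v_2$. Give $v_0$ weight $g-2$ and all the legs. Take $P=\emptyset$, and consider the cone whose interior contains $\ell=(1,1,1,1)$. Its set $\E$ consists of the two parallel edges. If $w_1,w_2$ are the exceptional vertices, the poset is given by $v_0<v_i<w_j$ for $i,j\in\{1,2\}$. The indicator functions $r_1,\dots,r_5$ of
\[
\{w_1\},\quad\{w_2\},\quad\{v_1,v_2,w_1,w_2\},\quad\{v_1,w_1,w_2\},\quad\{v_2,w_1,w_2\}
\]
are primitive generators of rays, and $r_1+r_2+r_3=r_4+r_5$. No linear function takes the value $1$ on all of them. So this toric singularity is not $\mb Q$-Gorenstein.
\end{proof}

\begin{Rem}
The map $\rho$ does not lift to the smooth stack of spin curves in which the inessential automorphisms are retained. At a curve with a single, separating node, \eqref{eq:toric} shows that $\ol{\mc Q}_{g,n}$ is \'etale over $\ol{\mc M}_{g,n}$. On the smooth stack, the smoothing parameter of the node is locally a square.
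\end{Rem}

\begin{thebibliography}{CKV}

\bibitem[APT]{APT} A. Abreu, M. Pacini, D. Taboada, \emph{The moduli space of quasistable spin curves}, arXiv:2012.15141.

\bibitem[Al]{Al} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).

\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan, S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989).

\bibitem[Ca]{Ca} L. Caporaso, \emph{A compactification of the universal Picard variety over the moduli space of stable curves}, J. Amer. Math. Soc. 7 (1994).

\bibitem[CCC]{CCC} L. Caporaso, C. Casagrande, M. Cornalba, \emph{Moduli of roots of line bundles on curves}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[CMP]{CMP} L. Caporaso, M. Melo, M. Pacini, \emph{Tropicalizing the moduli space of spin curves}, Selecta Math. 26 (2020).

\bibitem[CKV]{CKV} S. Casalaina-Martin, J. L. Kass, F. Viviani, \emph{The local structure of compactified Jacobians}, Proc. London Math. Soc. 110 (2015).

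\bibitem[Co]{Co} M. Cornalba, \emph{Moduli of curves and theta-characteristics}, in Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989.

\bibitem[Es]{Es} E. Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem[Fa]{Fa} G. Faltings, \emph{Moduli-stacks for bundles on semistable curves}, Math. Ann. 304 (1996).

\bibitem[FGS]{FGS} B. Fantechi, L. G\"ottsche, D. van Straten, \emph{Euler number of the compactified Jacobian and multiplicity of rational curves}, J. Algebraic Geom. 8 (1999).

\bibitem[FPV]{FPV} M. Fava, N. Pagani, F. Viviani, \emph{A new class of compactified Jacobians for families of reduced curves}, arXiv:2505.08609.

\bibitem[Fo]{Fo} C. Fontanari, \emph{On the geometry of the compactification of the universal Picard variety}, arXiv:math/0202168.

\bibitem[Ha]{Ha} J. Harris, \emph{Theta-characteristics on algebraic curves}, Trans. Amer. Math. Soc. 271 (1982).

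\bibitem[Ho]{Ho} M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. 96 (1972).

\bibitem[HO]{HO} D. Holmes, G. Orecchia, \emph{Logarithmic moduli of roots of line bundles on curves}, arXiv:2201.06869.

\bibitem[Ja]{Ja} T. J. Jarvis, \emph{Torsion-free sheaves and moduli of generalized spin curves}, Compositio Math. 110 (1998).

\bibitem[Ki]{Ki} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994).

\bibitem[Mu]{Mu} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971).

\bibitem[Pa]{Pa} M. Pacini, \emph{Enriched spin curves on stable curves with two components}, arXiv:0810.5572.

\bibitem[Pi]{Pi} J. Piontkowski, \emph{Theta-characteristics on singular curves}, J. London Math. Soc. 75 (2007).

\bibitem[PR]{PR} G. Pistone, M. P. Rogantin, \emph{The algebra of reversible Markov chains}, arXiv:1007.4282.

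\bibitem[Si]{Si} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994).

\bibitem[So]{So} C. Sorger, \emph{Th\^eta-caract\'eristiques des courbes trac\'ees sur une surface lisse}, J. Reine Angew. Math. 435 (1993).

\bibitem[Zh]{Zh} I. Zharkov, \emph{Tropical theta characteristics}, in Mirror symmetry and tropical geometry, Contemp. Math. 527 (2010).

\end{thebibliography}

\end{document}
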